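# Young's orthogonal form and the hardness of permutational quantum sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A permutational quantum computer prepares qubits in a state labeled by a standard Young tableau with two rows, permutes the qubits, and measures the tableau. Its amplitudes, the entries of Young's orthogonal form, can be estimated classically to inverse polynomial additive error. Whether its output can be sampled classically has been an open question. We prove that (1) the model simulates dilute bipartite Gaussian boson sampling, in total variation distance, for every real transition matrix, (2) an approximate classical sampler would estimate the permanents of random real matrices in $\mathsf{BPP}^{\mathsf{NP}}$, and (3) a classical sampler with multiplicative error would collapse the polynomial hierarchy. The main tool is the module for a skew shape whose two rows are far apart. On this module a permutation acts, up to relabeling and a small error, as the exponential of a spin Hamiltonian indexed by its inversion set.

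## 0. Introduction

The argument of Aaronson and Arkhipov [AA] that linear optics has no efficient classical simulation rests on three facts:

(a) The output probabilities are squared permanents.

(b) An approximate classical sampler would estimate the permanents of complex Gaussian matrices in $\mathsf{BPP}^{\mathsf{NP}}$.

(c) An exact classical sampler would collapse the polynomial hierarchy.

We obtain counterparts of these facts for a device whose only gates are permutations of qubits. Let $\lambda$ be a partition of $N$ with at most two rows, and let $\{v_T\}$ be Young's orthonormal basis of the irreducible $S_N$-module $S^\lambda$. *Young sampling* is the following task: given a standard tableau $T$ and $\pi\in S_N$, output the standard tableau $S$ with probability $\langle v_S,\pi v_T\rangle^2$.

For a real $m\times m$ matrix $C$ with $\|C\|<1$, the *bipartite Gaussian boson sampling* distribution [GB+] is
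$$B_C(s,t)=\det(1-C^{\top}C)\,\frac{\mathrm{Per}(C_{s,t})^2}{s!\,t!},\qquad s,t\in\mathbb Z_{\ge0}^m,\quad |s|=|t|.$$
Here $C_{s,t}$ repeats row $k$ of $C$ exactly $s_k$ times and column $l$ exactly $t_l$ times. Put $\delta(C)=\|C^\top C\|_F$, the Frobenius norm. The results are as follows.

(A) If $\delta(C)\le 1/4$, then one Young sample and classical computation in time $\mathrm{poly}(m,1/\varepsilon)$ give a sample within total variation distance $6\delta(C)+\varepsilon$ of $B_C$.

(B) Suppose Young sampling can be done classically to total variation distance $\varepsilon$ in time $\mathrm{poly}(N,1/\varepsilon)$. Then, for most real Gaussian or random sign $k\times k$ matrices $X$, the value $\mathrm{Per}(X)^2$ can be estimated to within $k!/\mathrm{poly}(k)$ in $\mathsf{BPP}^{\mathsf{NP}}$.

(C) Suppose Young sampling can be done classically in polynomial time with every probability correct to within a constant factor. Then the polynomial hierarchy collapses to its third level.

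Statements (A)–(C) depend on no conjecture. To deduce a collapse of the hierarchy from (B), one needs the estimation problem in (B) to be $\#\mathsf P$-hard. This is the real analogue of the conjecture made for complex matrices in [AA], and it is not proved here.

Section 1 sets up notation and some elementary estimates. Section 2 studies the skew shape module with distant rows. Section 3 shows that permutations implement arbitrary circuits of commuting two-body gates of a fixed form on quantum rotors. Section 4 deduces (A), and Section 5 proves (B) and (C).

The relation to earlier work is as follows.

*(1) Permutational quantum computing.* The model is due to Jordan [J2], following Marzuoli and Rasetti [MR]. Young sampling is this model in the sequentially coupled basis, and it can be done efficiently on a quantum computer. The original evidence of its power was a quantum algorithm for estimating entries of Young's orthogonal form [J1, J2]. Havlíček and Strelchuk [HS] estimated the amplitudes of the qubit model classically, and left the sampling problem open. Havlíček, Strelchuk and Temme [HST] gave a classical sampler for nearly sparse output distributions, together with evidence that approximate sampling might be easy in general. Statement (C) answers the question of [HS] negatively unless the hierarchy collapses, and (A) and (B) address approximate sampling.

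Hardness was known for related models with additional operations, such as postselected intermediate singlet/triplet measurements [FHS] or partial swaps [BSS]. The short proof of (C) is close in spirit to such postselection arguments. Most of our work goes into (A), where postselection is not available.

*(2) Boson sampling.* If $C=rO$ with $O$ orthogonal, then $B_C$ is scattershot boson sampling [LL+]. Here $\delta(C)=r^2\sqrt m$, so (A) covers mean photon numbers $o(\sqrt m)$ for every real interferometer. The passage from (A) to (B) follows [AA] and [GB+]. The average-case hardness of real Gaussian permanents is studied in [BDFH]. That permanents govern the dynamics of weakly coupled spins was observed in [PAG] and [FFG]. The use of a rotation invariant state as a phase reference is a standard idea [BRS].

*(3) Skew shapes.* The module of Section 2 is a $q=1$, two-row case of the calibrated skew shape modules of Cherednik [Ch] and Ram [Ra]. At large axial distance Young's formula tends to the permutation action. This limit is the displaced corners approximation of [dM+], and its first order term is the classical dynamical $r$-matrix [EV]. We need the regime in which this first order term accumulates to a large effect while the remainder stays small.

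## 1. Tableaux and spins

**(1.1) Young's orthogonal form.** Encode a standard tableau with at most two rows by the word $y\in\{0,1\}^N$ in which $y_i=0$ if $i$ is in the first row. Let $h_i=h_i(y)$ be the number of zeros minus the number of ones in $y_1\cdots y_i$. The words which occur are those with all $h_i\ge0$.

The simple transposition $s_i$ fixes $v_y$ if $y_i=y_{i+1}$. Otherwise [Yg],
$$s_iv_y=\frac1d\,v_y+\sqrt{1-\frac1{d^2}}\;v_{s_iy},\qquad d=\begin{cases}-(h_{i-1}+1),&\text{if } y_iy_{i+1}=01,\\ \phantom{-(}h_{i-1}+1,&\text{if } y_iy_{i+1}=10.\end{cases}\tag{1.2}$$
The integer $d$ is the axial distance between the boxes containing $i$ and $i+1$.

**(1.3) The spin realization.** Let $P(\pi)$ be the operator on $(\mathbb C^2)^{\otimes N}$ which moves the factor in position $a$ to position $\pi(a)$. By Schur–Weyl duality, $S^{(a,b)}$ is isometrically isomorphic to the space of highest weight vectors of spin $(a-b)/2$, with $S_N$ acting by $P$ and $|0\rangle$ denoting spin up. Up to a phase, $v_y$ is the unit vector in which the first $i$ qubits have total spin $h_i/2$ for every $i$ (see [J2], [HS]).

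Let $\chi_j\in\mathrm{Sym}^L(\mathbb C^2)$ be the normalized sum of the words of length $L$ with $j$ ones. The $SU(2)$-invariant unit vector in $\mathrm{Sym}^L\otimes\mathrm{Sym}^L$ is the *singlet*
$$\psi_L=\frac1{\sqrt{L+1}}\sum_{j=0}^L(-1)^j\chi_j\otimes\chi_{L-j}.$$
Reading off the spins of initial segments shows that
$$0^{L_1}1^{L_1}\cdots0^{L_n}1^{L_n}0^D\quad\text{corresponds to}\quad\psi_{L_1}\otimes\cdots\otimes\psi_{L_n}\otimes|0\rangle^{\otimes D}.\tag{1.4}$$

**(1.5) Norm estimates.** All implied constants are absolute. If a projective measurement is applied to unit vectors $v$ and $v'$, the two outcome distributions are within $\|v-v'\|$ in total variation. For bounded skew-adjoint operators $X$ and $Y$,
$$\|e^Xe^Y-e^{X+Y}\|\le\tfrac12\|[X,Y]\|,\qquad \|e^Xv-e^Yv\|\le\sup_{0\le t\le1}\|(X-Y)e^{tY}v\|.\tag{1.6}$$

The next lemma is the spectral gap of the random transposition walk [DS].

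**Lemma 1.7.** *Let $G=(S_L)^{2n}$ act unitarily on a finite dimensional Hilbert space, and let $\bar\xi$ be the projection of a vector $\xi$ onto the invariants. If $\|\tau\xi-\xi\|\le\Delta$ for every transposition $\tau$ in a factor of $G$, then $\|\xi-\bar\xi\|\le\sqrt{nL}\,\Delta$.*

*Proof.* On the $S_L$-module $S^\mu$, the sum of $1-\tau$ over all transpositions acts by $\binom L2$ minus the sum of the contents of $\mu$. This is $0$ for $\mu=(L)$ and at least $L$ otherwise. Therefore
$$L\|\xi-\bar\xi\|^2\le\sum_\tau\langle\xi,(1-\tau)\xi\rangle=\tfrac12\sum_\tau\|\tau\xi-\xi\|^2\le nL^2\Delta^2.\qquad\square$$

## 2. Skew shapes with distant rows

**(2.1) The module $M$.** Let $D\ge2W$, and let $M$ be the span of the vectors $v_{0^Dy}$ for $y\in\{0,1\}^W$. The group $S_W$ acts on $M$ by permuting the last $W$ entries. We denote this action by $\rho$. The module $M$ is the direct sum of the modules for the skew shapes $(D+W-r,\,r)/(D)$ with $0\le r\le W$.

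Identify $M$ with $(\mathbb C^2)^{\otimes W}$ by $v_{0^Dy}\mapsto|y\rangle$. This identification is different from (1.3), and $\rho$ is different from $P$. Write $e=|1\rangle\langle0|$ and $f=|0\rangle\langle1|$, with a subscript indicating the tensor factor. Put
$$K_{ab}=f_ae_b-e_af_b,\qquad \mathrm{Inv}(\pi)=\{(a,b)\mid a<b,\ \pi(a)>\pi(b)\},\qquad H_\pi=\sum_{(a,b)\in\mathrm{Inv}(\pi)}K_{ab}.$$
Each $K_{ab}$ is skew-adjoint of norm $1$.

**Proposition 2.2.** *For every $\pi\in S_W$,*
$$\big\|\rho(\pi)-P(\pi)\exp(H_\pi/D)\big\|=O(W^3/D^2).$$

*Proof.* Formula (1.2) says that $\rho(s_i)=P(s_i)\exp(\theta_iK_{i,i+1})$, where $\theta_i$ is the diagonal operator with
$$\sin\theta_i=\frac1{D+h_{i-1}(y)+1}.$$
This operator commutes with $K_{i,i+1}$, and $\theta_i=1/D+O(W/D^2)$.

Take a reduced word $\pi=s_{i_p}\cdots s_{i_1}$. Since $p\le W^2$, replacing every $\theta_i$ by $1/D$ changes the product by $O(W^3/D^2)$. Moving the operators $P(s_i)$ to the left then gives
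$$P(\pi)\exp(K_{a_pb_p}/D)\cdots\exp(K_{a_1b_1}/D),$$
where $a_t=s_{i_1}\cdots s_{i_{t-1}}(i_t)$ and $b_t=s_{i_1}\cdots s_{i_{t-1}}(i_t+1)$. Because the word is reduced, the pairs $(a_t,b_t)$ run once through $\mathrm{Inv}(\pi)$.

Each $K_{a_tb_t}$ commutes with all but at most $2W$ of the others. By (1.6), combining the exponentials one at a time costs $O(W^3/D^2)$ in total. $\square$

**(2.3) Singlet blocks.** Let $W=2nL$. Cut $\{1,\ldots,W\}$ into $n$ consecutive *blocks* of length $2L$, and cut block $k$ into a first *half* $k^+$ and a second half $k^-$. Let $G=(S_L)^{2n}$ be the subgroup preserving every half. Put
$$T=(0^L1^L)^n\,0^D,$$
and let $\sigma\in S_{W+D}$ move the last $D$ positions to the front, preserving the order within the two parts.

**Proposition 2.4.** *The vector $u=\sigma v_T$ lies in $M$. Under the identification of (2.1), and for a suitable sign,*
$$\|\pm u-\psi_L^{\otimes n}\|=O(nL^{3/2}/D).$$

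*Proof.* In the spin realization $u$ is $|0\rangle^{\otimes D}\otimes\psi_L^{\otimes n}$, up to a phase. For $0\le k\le n$, its first $D+2kL$ qubits have spin $D/2$. So $u$ lies in $M$ and is supported on words with exactly $L$ ones in each block. The span of these words is $B^{\otimes n}$, where $B$ is the corresponding space for $n=1$. Every block starts at height $D$, so each copy of $S_{2L}$ acts on its own factor $B$.

In each block, $u$ has the following two properties.

(i) It is invariant under $S_L\times S_L$.

(ii) It is killed by the symmetrizer of the first $L+1$ positions.

Property (ii) holds because spin $(L+1)/2$ cannot couple to zero with $L-1$ further qubits. We now determine the vectors of $B$ with these properties.

For a word $y$ of length $2L$ with $L$ ones, put $g_i=D+h_i(y)$ and
$$\varphi(y)=\prod_{i:\ y_i=1}\big(g_{i-1}(g_{i-1}+1)\big)^{-1/2}>0.$$
By (1.2), a vector $\sum_y c(y)|y\rangle$ is fixed by $\rho(s_i)$ exactly when $c/\varphi$ is unchanged by exchanging $y_i$ and $y_{i+1}$. So (i) says that $c(y)=\gamma_j\varphi(y)$, where $j$ is the number of ones in the first half of $y$.

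Fix $1\le j\le L$, and fix the last $L-1$ letters so that $L-j$ of them are ones. The sum of $\varphi(y)|y\rangle$ over all words with these last letters is $S_{L+1}$-invariant. By (ii) it is orthogonal to our vector. Separating the words with $y_{L+1}=0$ from those with $y_{L+1}=1$ gives a relation
$$p_j\gamma_j+q_j\gamma_{j-1}=0,\qquad p_j,q_j>0.$$
Thus (i) and (ii) determine a line in $B$, and the $\gamma_j$ alternate in sign. Let $u_1$ be the unit vector on this line with $\gamma_0>0$. Then $u=\pm u_1^{\otimes n}$.

Let $a_j$ be the norm of the part of $u_1$ with $j$ ones in the first half. Then $a_j^2$ is the probability that the first $D+L$ qubits of $|0\rangle^{\otimes D}\otimes\psi_L$ have spin $(D+L-2j)/2$. The reduced state of these qubits is the tensor product of $|0\rangle^{\otimes D}$ with the maximally mixed state on $\mathrm{Sym}^L$. Averaging over $SU(2)$ preserves the probability and gives the maximally mixed state on $\mathrm{Sym}^D\otimes\mathrm{Sym}^L$. Hence
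$$a_j^2=\frac{D+L-2j+1}{(D+1)(L+1)}=\frac{1+O(L/D)}{L+1}.$$

Exchanging two letters within a half multiplies $\varphi$ by $1+O(L/D)$. Indeed, one factor of $\varphi$ has its height changed by $O(L)$, at most $L$ others have their heights changed by $2$, and all heights are at least $D/2$. Lemma 1.7, applied to the action $P$, now gives $\|u_1-\bar u_1\|=O(L^{3/2}/D)$.

By the signs of the $\gamma_j$,
$$\bar u_1=\sum_j(-1)^jb_j\,\chi_j\otimes\chi_{L-j}\qquad\text{with } b_j\ge0.$$
Comparing the two vectors for each $j$ separately gives $\sum_j(a_j-b_j)^2\le\|u_1-\bar u_1\|^2$. Together with the formula for $a_j$, this proves $\|u_1-\psi_L\|=O(L^{3/2}/D)$. The proposition follows on taking tensor powers. $\square$

## 3. From permutations to rotors

**(3.1) Rotor distributions.** Let $J=(J_{kl})_{1\le k<l\le n}$ be real. Let $p_1,\ldots,p_n$ be independent and uniform on $[0,1]$, and put $r_k=\sqrt{p_k(1-p_k)}$. Define a probability distribution on $\mathbb Z^n$ by
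$$Q_J(\ell)=\mathbb E_p\left|\int_{\mathbb T^n}z^{-\ell}\exp\Big(\sum_{k<l}J_{kl}\,r_kr_l\,(\bar z_kz_l-z_k\bar z_l)\Big)\,dz\right|^2.$$
Here $\mathbb T$ is the unit circle and $dz$ is normalized Haar measure. The exponent is purely imaginary, so (1.5) gives
$$\|Q_J-Q_{J'}\|_{TV}\le\sum_{k<l}|J_{kl}-J'_{kl}|.\tag{3.2}$$

**(3.3) Couplings and charges.** Keep the notation of (2.3). Let $\kappa\ge1$ be an integer, let $L\ge4n\kappa$ be a multiple of $\kappa$, and put $D=L^2/\kappa$. Give the halves $k^\pm$, and the positions in them, the sign $\eta=\pm1$. The *couplings* of $\pi\in S_W$ are
$$J_{kl}(\pi)=\frac1D\sum\eta_a\eta_b,\qquad k<l,$$
where the sum is over $(a,b)\in\mathrm{Inv}(\pi)$ with $a$ in block $k$ and $b$ in block $l$.

Regard $\pi$ as a permutation of the last $W$ of the $D+W$ positions. Young sampling on $(T,\pi\sigma)$ returns a word $0^Dy$. Its *charges* are
$$\ell_k=\#\{a\text{ in block }k\mid y_{\pi(a)}=1\}-L.$$

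**Proposition 3.4.** *The distribution of $(\ell_1,\ldots,\ell_n)$ is within $O(n^3\kappa^2L^{-1/2})$ of $Q_{J(\pi)}$ in total variation.*

*Proof.* Write $H=H_\pi$, $J=J(\pi)$ and $\Psi=\psi_L^{\otimes n}$. By Propositions 2.2 and 2.4, we may replace $\rho(\pi)u$ by $P(\pi)e^{H/D}\Psi$ within the stated error. The charge $\ell_k$ is then obtained by counting the ones in block $k$ of $e^{H/D}\Psi$ and subtracting $L$.

(a) *Averaging.* Let $\bar H$ be the average of $P(g)HP(g)^{-1}$ over $g\in G$. Terms within a single half cancel, since $K_{ba}=-K_{ab}$. So
$$\bar H=\sum_{A<B}c_{AB}\,(F_AE_B-E_AF_B),\qquad c_{AB}=\frac{|\mathrm{Inv}(\pi)\cap(A\times B)|}{L^2}\in[0,1],$$
where $A$ and $B$ run over the $2n$ halves, $E_A=\sum_{a\in A}e_a$ and $F_A=E_A^*$.

Let $v$ be a $P(G)$-invariant unit vector. The projection of $Hv$ onto the invariants is $\bar Hv$. Conjugation by a transposition affects at most $2W$ terms of $H$, so $\|P(\tau)Hv-Hv\|\le4W$. By Lemma 1.7,
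$$\|(H-\bar H)v\|=O(W^{3/2}).$$
The operator $\bar H$ preserves the invariants, and $\Psi$ is invariant. Hence (1.6) gives
$$\|e^{H/D}\Psi-e^{\bar H/D}\Psi\|=O(W^{3/2}/D)=O(n^{3/2}\kappa L^{-1/2}).$$

(b) *Rotor coordinates.* The space of invariants is $(\mathrm{Sym}^L)^{\otimes2n}$. Embed $\mathrm{Sym}^L$ in the Hilbert space with orthonormal basis $\chi_i$, $i\in\mathbb Z$. Extend $E$ and $F=E^*$ to this space by
$$E\chi_i=\alpha(i)\chi_{i+1},\qquad\alpha(i)=\sqrt{\max\big((i+1)(L-i),\,0\big)}.$$
These operators have norm at most $L$ and preserve $\mathrm{Sym}^L$.

In each block, identify $(-1)^j\chi_{j+\ell}\otimes\chi_{L-j}$ with $[j]z^\ell\in L^2(\mathbb Z\times\mathbb T)$, where $[j]$ is the indicator function of $j$. Then $\Psi$ becomes the normalized indicator function $\Phi_0$ of $\{0,\ldots,L\}^n\times\mathbb T^n$. The charge $\ell_k$ becomes the operator $z_k\,\partial/\partial z_k$. In block $k$,
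$$\begin{aligned}
E_{k^+}[j]z^\ell&=\alpha(j+\ell)\,[j]z^{\ell+1}, & F_{k^+}[j]z^\ell&=\alpha(j+\ell-1)\,[j]z^{\ell-1},\\
E_{k^-}[j]z^\ell&=-\alpha(j-1)\,[j-1]z^{\ell+1},\quad & F_{k^-}[j]z^\ell&=-\alpha(j)\,[j+1]z^{\ell-1}.
\end{aligned}$$

Put $r(j)=L^{-1}\sqrt{\max(j(L-j),0)}$. The function $x\mapsto\max(x(L-x),0)$ is $L$-Lipschitz, and it differs from $\max(x(L+1-x),0)$ by at most $L$. Since $|\sqrt x-\sqrt{x'}|^2\le|x-x'|$, it follows that
$$|r(j)-r(j')|^2\le\frac{|j-j'|}L,\qquad\Big|\frac{\alpha(i)}L-r(j)\Big|^2\le\frac{|i-j|+2}L.$$
Let $Y_k$ be multiplication by $r(j_k)z_k$, and let $U_k$ be the unit shift in $j_k$. The last two displays show that, for each half $A$ of block $k$,
$$\Big\|\Big(\frac{E_A}L-\eta_AY_k\Big)\Phi\Big\|+\Big\|\Big(\frac{F_A}L-\eta_A\bar Y_k\Big)\Phi\Big\|=O\Big(\frac{\|\Phi\|+\|\ell_k\Phi\|}{\sqrt L}+\|U_k\Phi-\Phi\|\Big).\tag{3.5}$$

(c) *Comparison.* Substitute $\eta_AY_k$ for $E_A/L$ and $\eta_A\bar Y_k$ for $F_A/L$ in $\bar H/D$. The terms in which $A$ and $B$ belong to the same block vanish. What remains is multiplication by the purely imaginary function
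$$\Theta=\sum_{k<l}J_{kl}\,(\bar Y_kY_l-Y_k\bar Y_l),\qquad|J_{kl}|\le4\kappa.$$

Put $\Phi_t=e^{t\Theta}\Phi_0$ for $0\le t\le1$. We have $|z_k\,\partial\Theta/\partial z_k|=O(n\kappa)$. A unit shift of $j_k$ changes $\Theta$ by $O(n\kappa L^{-1/2})$, and changes $\Phi_0$ by $O(L^{-1/2})$ in norm. So the right side of (3.5) is $O(n\kappa L^{-1/2})$ when $\Phi$ is any of $\Phi_t$, $Y_l\Phi_t$ and $\bar Y_l\Phi_t$.

For $A$ in block $k$ and $B$ in block $l$, including the case $k=l$,
$$\frac{F_AE_B}{L^2}-\eta_A\eta_B\bar Y_kY_l=\frac{F_A}L\Big(\frac{E_B}L-\eta_BY_l\Big)+\eta_B\Big(\frac{F_A}L-\eta_A\bar Y_k\Big)Y_l,$$
and there is a similar identity for $E_AF_B$. There are $O(n^2)$ such terms, each with coefficient at most $\kappa$. Thus
$$\|(\bar H/D-\Theta)\Phi_t\|=O(n^3\kappa^2L^{-1/2}).$$
By (1.6), the same bound holds for $\|e^{\bar H/D}\Phi_0-\Phi_1\|$.

Measuring the charges of $\Phi_1$ gives the distribution of (3.1) with $p_k$ replaced by $j_k/L$, where $j_k$ is uniform on $\{0,\ldots,L\}$. Couple the two choices by $j_k=\lfloor(L+1)p_k\rfloor$. Then $|p_k-j_k/L|\le1/L$, so the two exponents differ by $O(n^2\kappa L^{-1/2})$. This completes the proof. $\square$

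It remains to realize prescribed couplings by a permutation.

**Theorem 3.6.** *Given rational $J$ and $\varepsilon>0$, one can construct an instance of Young sampling whose charges are within $\varepsilon$ of $Q_J$ in total variation. The construction takes time polynomial in the input length, $\max|J_{kl}|$ and $1/\varepsilon$.*

*Proof.* Choose a positive integer $\kappa\ge n^2\max|J_{kl}|$, and put
$$w_{kl}=\big\lfloor L\sqrt{|J_{kl}|/\kappa}\big\rfloor\le L/n.$$
For each pair $k<l$, form a *packet* from $w_{kl}$ unused positions in each of the four halves $k^\pm$, $l^\pm$. Each block takes part in fewer than $n$ pairs, so there are enough positions. Arrange the packet in the order
$$k^+,\ l^-,\ k^-,\ l^+\quad\text{if }J_{kl}\ge0,\qquad\qquad k^+,\ l^+,\ k^-,\ l^-\quad\text{if }J_{kl}<0.$$
The leftover positions of each block form one further packet. List all the packets one after another, and let $\pi(a)$ be the place of $a$ in this list.

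In every packet, the signs of the positions from any given block sum to zero. So inversions between different packets contribute nothing to the couplings. Inside the packet for $k<l$, the inversions between the two blocks are those between its second and third pieces. Hence
$$J_{kl}(\pi)=\mathrm{sgn}(J_{kl})\,\kappa w_{kl}^2/L^2=J_{kl}+O(\kappa/L).$$
Take $L$ to be a multiple of $\kappa$ of size a sufficiently large constant times $n^6\kappa^4/\varepsilon^2$. The theorem follows from Proposition 3.4 and (3.2). $\square$

## 4. From rotors to bosons

As in [AA], real inputs are supplied to polynomially many binary digits.

**Theorem 4.1.** *Let $C$ be a real $m\times m$ matrix with $\delta=\delta(C)\le1/4$, and let $\varepsilon>0$. There is a randomized classical algorithm which runs in time $\mathrm{poly}(m,1/\varepsilon)$, requests one Young sample, and has output distribution within $6\delta+\varepsilon$ of $B_C$ in total variation.*

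*Proof.* Put $n=2m$. Let $R_1,\ldots,R_n$ be the lengths of independent standard Gaussian vectors in $\mathbb R^3$. Set
$$J_{k,m+l}=2R_kR_{m+l}\,C_{kl},\qquad1\le k,l\le m,$$
and set the other couplings equal to zero. Use Theorem 3.6 to sample $\ell$ from $Q_J$, and output
$$\big(\max(\ell_k,0)\big)_{1\le k\le m},\qquad\big(\max(-\ell_{m+l},0)\big)_{1\le l\le m}.$$
Except with probability $\varepsilon/4$, every $R_k^2$ is $O(\log(2m/\varepsilon))$. By (3.2), inverse polynomial precision in $J$ suffices. So, at a total cost of $\varepsilon$, we may assume that $\ell$ has exactly the distribution $\mathbb E_RQ_J$.

(a) *Gaussian variables.* A uniform point on the unit sphere has height $1-2p$ with $p$ uniform on $[0,1]$. Its distance from the axis is $2\sqrt{p(1-p)}$. Multiplying the point by $R_k$ gives a standard Gaussian vector in $\mathbb R^3$. Therefore the variables $\sqrt2\,R_kr_kz_k$ are independent complex Gaussians of variance $1$.

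Call the first $m$ of these variables $Z$ and the last $m$ of them $Z'$. In the Gaussian space $L^2(\mathbb C^{2m})$, consider the unit vector
$$g=\exp\Big(\sum_{k,l}C_{kl}\,(\bar Z_kZ'_l-Z_k\bar Z'_l)\Big).$$
Then $\mathbb E_RQ_J(\ell)$ is the squared norm of the component of $g$ of weight $\ell$ for the action of $\mathbb T^{2m}$.

(b) *Fock space.* The complex Hermite polynomials [It] are defined by
$$\exp(x\cdot Z+x'\cdot\bar Z-x\cdot x')=\sum_{s,s'}\frac{x^s\,x'^{\,s'}}{\sqrt{s!\,s'!}}\,H_{s,s'}(Z).$$
They form an orthonormal basis of the Gaussian space $L^2(\mathbb C^m)$, and $H_{s,s'}$ has weight $s-s'$. Identify $L^2(\mathbb C^{2m})$ with the Fock space of power series in $a,b,a',b'\in\mathbb C^m$ by
$$H_{s,s'}(Z)\,H_{t',t}(Z')\longleftrightarrow\frac{a^s\,b^{s'}\,a'^{\,t'}\,b'^{\,t}}{\sqrt{s!\,s'!\,t'!\,t!}}.$$
By the generating function, this identification commutes with real orthogonal substitutions in $(Z,a,b)$ and, independently, in $(Z',a',b')$.

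Consider the vector
$$\Gamma=\det(1-C^\top C)\,\exp\big(b^\top Ca'-a^\top Cb'\big).$$
The coefficient of $a^sb'^{\,t}$ in $\exp(a^\top Cb')$ is $\mathrm{Per}(C_{s,t})/(s!\,t!)$. So $\Gamma$ is a unit vector, and measuring it in the monomial basis gives two independent samples $(s,t)$ and $(s',t')$ from $B_C$. The corresponding weight is $\ell=(s-s',\,t'-t)$.

(c) *The bound $\|g-\Gamma\|\le5\delta$.* By the real singular value decomposition we may assume that $C$ is diagonal, with entries $c_i$. Then $\sum_ic_i^4=\delta^2$, and $g$ and $\Gamma$ are tensor products of the vectors $g_c$ and $\Gamma_c$ for $m=1$.

For $m=1$, let $V=\bar ZZ'-Z\bar Z'$, which corresponds to $ba'-ab'$. It is purely imaginary, with $\mathbb E|V|^2=2$ and $\mathbb E|V|^4=24$. From $|e^{ix}-1-ix|\le x^2/2$ we get
$$\|g_c-1-cV\|\le\sqrt6\,c^2.$$
Also $\langle\Gamma_c,1+cV\rangle=(1-c^2)(1+2c^2)$, so
$$\|\Gamma_c-1-cV\|^2=1+(1+2c^2)-2(1-c^2)(1+2c^2)=4c^4.$$
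Thus $\|g_c-\Gamma_c\|\le5c^2$.

Both $g_c$ and $\Gamma_c$ are conjugated when $Z$ and $Z'$ are conjugated, so their inner product is real. It is at least $1-25c^4/2$, which is positive because $c^4\le1/16$. Multiplying over $i$ gives $\langle g,\Gamma\rangle\ge1-25\delta^2/2$, and the bound follows.

(d) *Collisions.* When applied to the weight $(s-s',\,t'-t)$, the algorithm outputs $(s,t)$ unless $s_ks'_k>0$ or $t_kt'_k>0$ for some $k$. In the singular bases the occupation numbers are geometric with means $c_i^2/(1-c_i^2)$. It follows that $\mathbb Es_k$ is the $k$th diagonal entry of $CC^\top(1-CC^\top)^{-1}$, and similarly for $\mathbb Et_k$ with $C^\top C$. By independence of the two samples, the probability of failure is at most
$$\sum_k(\mathbb Es_k)^2+\sum_k(\mathbb Et_k)^2\le2\sum_i\frac{c_i^4}{(1-c_i^2)^2}\le\frac{32}9\,\delta^2\le\delta.$$
Adding the errors $\varepsilon$, $5\delta$ and $\delta$ proves the theorem. $\square$

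## 5. Classical sampling

We use Stockmeyer's theorem [St] in the following form. The probability that a randomized polynomial time algorithm produces a given output can be approximated to within a factor $1\pm\beta$ by a randomized algorithm with an $\mathsf{NP}$ oracle. The running time is polynomial in the input length and $1/\beta$, and the failure probability can be made exponentially small.

**Theorem 5.1.** *Suppose that Young sampling can be done classically to total variation distance $\varepsilon$ in time $\mathrm{poly}(N,1/\varepsilon)$. Let $X$ be a $k\times k$ matrix whose entries are independent real standard Gaussians, or independent uniform signs. Then a randomized algorithm with an $\mathsf{NP}$ oracle estimates $\mathrm{Per}(X)^2$ to within $\varepsilon\,k!$, with probability at least $1-\nu$ over $X$ and its own coins, in time $\mathrm{poly}(k,1/\varepsilon,1/\nu)$.*

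*Proof.* Let $\beta=c\,\varepsilon\nu/\sqrt k$ for a small absolute constant $c$, and let $m=\lceil20k^2/(\nu\beta^2)\rceil$. Place $X$ in uniformly random $k$-sets of rows $I$ and columns $I'$ of an $m\times m$ matrix $A$. Fill the other entries independently from the same distribution. Then $A$ has independent entries, and $(I,I')$ is uniform and independent of $A$.

Put $C=\sqrt k\,A/m$. Since $\mathbb E\,\mathrm{tr}(A^\top A)^2\le3m^3$, we have $\mathbb E\,\delta(C)^2\le3k^2/m$. The variable $\mathrm{tr}(C^\top C)$ has mean $k$ and variance at most $2k^2/m^2$. So, except with probability $\nu/4$,
$$\delta(C)\le\beta\qquad\text{and}\qquad\mathrm{tr}(C^\top C)\le k+1.$$
Fix such an $A$. The inequality $\log(1-x)\ge-x-x^2$ for $0\le x\le1/2$ gives $\det(1-C^\top C)\ge e^{-k-2}$.

Identify $I$ and $I'$ with their indicator vectors. Then
$$B_C(I,I')=\mu\,\mathrm{Per}(X)^2,\qquad\mu=\det(1-C^\top C)\,(k/m^2)^k,$$
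and $\mu$ can be computed efficiently. Since $\binom mk\ge m^k/(2\,k!)$ and $k!\le e\,k^{k+1/2}e^{-k}$,
$$\mu\binom mk^2\ge\frac1{4e^3\sqrt k\;k!}.$$

The hypothesis and Theorem 4.1 give a classical polynomial time sampler, with input $C$, whose distribution $q$ satisfies $\|q-B_C\|_{TV}\le7\beta$. Use Stockmeyer's theorem to approximate $q(I,I')$ to within a factor $1\pm\beta$, and divide the result by $\mu$. The error is at most
$$\mu^{-1}\big(|q(I,I')-B_C(I,I')|+\beta\,q(I,I')\big).$$
Its average over $(I,I')$ is at most
$$15\beta\,\mu^{-1}\binom mk^{-2}\le60e^3\beta\sqrt k\;k!.$$
For small enough $c$, Markov's inequality shows that the error exceeds $\varepsilon\,k!$ with probability at most $\nu/2$. $\square$

For multiplicative error we use an exact construction.

**Proposition 5.2.** *Given a square matrix $A$ with entries in $\{0,\pm1\}$ and no zero row or column, one can construct in polynomial time two-row tableaux $S$ and $T$, a permutation $\pi$ and a rational number $c>0$ such that*
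$$\langle v_S,\pi v_T\rangle^2=c\,\mathrm{Per}(A)^2.$$

*Proof.* Consider a tensor network made of vectors $\psi_L$ and $|0\rangle$ and covectors $\langle\psi_L|$ and $\langle0|$, in which every vector leg is contracted with a covector leg. Suppose that there are equally many copies of $|0\rangle$ and $\langle0|$. By (1.4), the absolute value of the network is $|\langle v_S,\pi v_T\rangle|$ for two tableaux of the same shape, where $\pi$ records the contractions.

The following tensors can be built from these pieces, each up to an explicit nonzero factor whose square is rational.

(a) The vector $|1\rangle$ is obtained by contracting one leg of $\psi_1$ with $\langle0|$. The covector $\langle1|$ is obtained dually.

(b) Let $w_d$ be the sum of the words of length $d$ with exactly one letter $1$. It is obtained by contracting the second half of $\psi_d$ with $\langle0|\otimes\langle1|^{\otimes(d-1)}$. The covector $\langle w_d|$ is obtained dually.

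(c) The operator $\mathrm{diag}(1,-1)$ is obtained by contracting one leg of $\psi_1$ with one leg of $\langle w_2|$.

Take a vector $w_d$ for each row of $A$ and a covector $\langle w_d|$ for each column, with one leg for each nonzero entry of that row or column. Join row $i$ to column $j$ when $A_{ij}\ne0$, inserting (c) when $A_{ij}=-1$. The nonzero terms of the contraction are the perfect matchings, with their signs. So the value is an explicit multiple of $\mathrm{Per}(A)$.

It remains to count the copies of $|0\rangle$ and $\langle0|$. The number of the former minus the number of the latter is $d-2$ for $w_d$, is $2-d$ for $\langle w_d|$, and is $0$ for (c). Since $A$ is square, these numbers sum to zero. $\square$

**Theorem 5.3.** *Suppose that there are a constant $\Lambda\ge1$ and a randomized polynomial time algorithm which, given $T$ and $\pi$, outputs each $S$ with probability between $\Lambda^{-1}\langle v_S,\pi v_T\rangle^2$ and $\Lambda\langle v_S,\pi v_T\rangle^2$. Then $\mathsf P^{\#\mathsf P}\subseteq\mathsf{BPP}^{\mathsf{NP}}$, and the polynomial hierarchy collapses to its third level.*

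*Proof.* Approximating $\mathrm{Per}(A)^2$ to within any fixed factor, for rational matrices $A$, is $\#\mathsf P$-hard [AA, §4]. After clearing denominators we may assume that $A$ is an integer matrix.

We may further assume that its entries lie in $\{0,\pm1\}$, by the standard replacement [Va]. View $A$ as a weighted digraph. Replace an arc of weight $a\ne0$ by an acyclic digraph of size $O(1+\log|a|)$ with $|a|$ directed paths from tail to head. Put the sign of $a$ on its first arc, and put a loop at each new vertex. This preserves the permanent.

A matrix with a zero row or column has permanent zero. For all other matrices, Proposition 5.2 and Stockmeyer's theorem approximate $\mathrm{Per}(A)^2$ to within the factor $2\Lambda$ in $\mathsf{BPP}^{\mathsf{NP}}$. The collapse follows from Toda's theorem $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$ [To]. $\square$

**Remark 5.4.** The same instances occur inside every shape which is far from a hook. If $\lambda$ has at least $N^2$ boxes outside its first row and first column, then $\lambda$ or its conjugate contains $(N,N)$, and hence contains every two-row shape with $N$ boxes. Extending a tableau by a fixed standard filling of the remaining boxes does not change the action of $S_N$. Conjugating the tableaux changes the matrix entries only by signs.

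**Remark 5.5.** There is no conflict with [HS] or [HST]. The amplitudes of the individual tableaux used here can be exponentially small, so an estimate with inverse polynomial additive error need give no information about them. Our results concern sampling. They do not decide whether permutational computers solve decision problems outside $\mathsf{BPP}$.
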